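\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\hgt}{ht}

\title{Ehrhart Theory of Cosmological Polytopes by Slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $h^\ast$-polynomial of the cosmological polytope of a graph was determined for multitrees and multicycles by Bruckamp, Goltermann, Juhnke, Landin and Solus, and then for all graphs by Benjes, Ferry and Schr\"oter.
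Both proofs rest on unimodular triangulations and half-open decompositions.
We give a short proof for all graphs that uses neither.
We slice the cone over the polytope along one edge coordinate and count lattice points on parallel lines, which yields a deletion--contraction recurrence directly.
The formulas for multicycles and multitrees, the behavior under $1$-sums, the sharp coefficient bounds, the degree and the characterization of palindromicity each follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Throughout, $G=(V,E)$ is a finite graph with $V\neq\emptyset$, in which loops and parallel edges are permitted.
Write $\e_\alpha$, for $\alpha\in V\cup E$, for the unit vectors of $\RR^{V\cup E}$.
The \emph{cosmological polytope} $\C_G$ is the convex hull of the points
\begin{equation}
\label{eq:generators}
\e_v\quad(v\in V)
\qquad\text{and}\qquad
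\e_i+\e_j-\e_f,\quad \e_i-\e_j+\e_f,\quad -\e_i+\e_j+\e_f\quad(f=ij\in E).
\end{equation}
The point $\e_v$ is redundant unless $v$ is isolated, since $\e_i$ is the midpoint of the first two points of any edge $ij$.
So this is the usual definition, extended to isolated vertices as in \cite{BFS}.

Arkani-Hamed, Benincasa and Postnikov \cite{ABP} introduced $\C_G$ because its canonical form encodes the contribution of the Feynman diagram $G$ to a cosmological wavefunction.
That form can be computed by summing over the simplices of a triangulation, which has led to interest in the normalized volume of $\C_G$ and in its refinement, the $h^\ast$-polynomial.
K\"uhne and Monin \cite{KM} found the volume for trees.
Juhnke, Solus and Venturello \cite{JSV} obtained unimodular triangulations of every $\C_G$ from a Gr\"obner basis, and found the volume for cycles.

The study of the $h^\ast$-polynomial was begun by Bruckamp, Goltermann, Juhnke, Landin and Solus \cite{BGJLS}.
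They computed it for multicycles and multitrees, by classifying the simplices of a triangulation from \cite{JSV} and deciding which of their facets are visible from a chosen point.
By separate arguments they proved multiplicativity under $1$-sums, a sharp lower bound, a degree formula and a Gorenstein criterion.
Benjes, Ferry and Schr\"oter \cite[Theorem~4.1]{BFS} then showed that for every graph
\begin{equation}
\label{eq:forest}
h^\ast(\C_G;z)=\sum_{\substack{F\subseteq E\\ F\text{ acyclic}}}(2z)^{|F|}(1+z)^{|E|-|F|}.
\end{equation}
They recovered the formulas of \cite{BGJLS} from this, settled the conjectures made there, and deduced a deletion--contraction recurrence.
Theirs is the closest work to ours, and the simplest earlier proof that we know.
It starts from the unimodularity theorem of \cite{JSV}, enumerates the maximal simplices of the triangulations, and builds a half-open decomposition from certain paths in the dual graph.

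In this paper, we prove the recurrence first, straight from the definition (Theorem~\ref{thm:recurrence}), and obtain \eqref{eq:forest} by induction (Theorem~\ref{thm:forest}).
The proof consists of two observations.
Fixing the coordinate of an edge $f$ in the cone over $\C_G$ gives the cone of the deletion $G\setminus f$, either translated or thickened by a segment (Lemma~\ref{lem:slices}).
The lattice points gained by thickening are counted by the cone of the contraction $G/f$ (Lemma~\ref{lem:thickening}).
No triangulation, toric ideal or facet description is needed, and the proof of \eqref{eq:forest} quotes no theorem.
We then derive the general results of \cite{BGJLS} on $h^\ast$-polynomials (Corollaries~\ref{cor:sums}, \ref{cor:bounds} and~\ref{cor:degree}) and its formulas for multicycles and multitrees (Theorems~\ref{thm:multicycle} and~\ref{thm:multitree}).

These statements are all known, and our contribution is the proof.
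It does not reproduce the descriptions of triangulations and toric ideals in \cite{BGJLS,BFS}, which are of interest in their own right.
Counting along lines parallel to a segment is a standard device for zonotopes, where it also leads to deletion and contraction; see \cite[Section~5]{Lenz} for one instance.
The fibers of a contraction map are likewise used in \cite[Section~10.2]{KNSV}, for a different polytope attached to a graph.

\section{The cone over a cosmological polytope and its slices}
\label{sec:cone}

In this section, we express the Ehrhart series of $\C_G$ as a sum over a cone, and we prove the two lemmas on which everything else rests.

\subsection{Ehrhart series and cones}

The \emph{Ehrhart series} and the \emph{$h^\ast$-polynomial} of a $d$-dimensional lattice polytope $P\subseteq\RR^n$ are defined by
\[
\Ehr(P;z)=\sum_{t\geq0}|tP\cap\ZZ^n|\,z^t=\frac{h^\ast(P;z)}{(1-z)^{d+1}},
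\]
and its \emph{normalized volume} is $\Vol(P)=h^\ast(P;1)$; see \cite{BR}.

The \emph{height} $\hgt(x)$ of a point $x$ is the sum of its coordinates.
Given a set $X\subseteq\RR^n$, we write
\[
L(X)=\sum_{p\in X\cap\ZZ^n}z^{\hgt(p)}.
\]
Let $K_G$ be the cone of nonnegative combinations of the points \eqref{eq:generators}, which we call its \emph{generators}.
Every generator has height $1$, so the points of $K_G$ at height $t\geq 0$ form the polytope $t\C_G$.
Moreover, $\C_G$ contains all unit vectors, as $\e_f$ is the midpoint of the last two generators of $f$.
Hence $\dim\C_G=|V|+|E|-1$, and
\begin{equation}
\label{eq:hstar}
h^\ast(\C_G;z)=(1-z)^{|V|+|E|}\,L(K_G).
\end{equation}

\subsection{Slicing along an edge coordinate}

Fix an edge $f=ij$.
The graph $G\setminus f$ arises by deleting $f$ and keeping all vertices.
If $f$ is not a loop, $G/f$ arises from $G\setminus f$ by identifying $i$ and $j$ and keeping all edges, so that edges parallel to $f$ become loops.
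Put
\[
K=K_{G\setminus f}\qquad\text{and}\qquad u=\e_i-\e_j.
\]
We write the points of $\RR^{V\cup E}$ as $(x,y)$, where $y$ is the $f$-coordinate, and we consider the \emph{slices} $S_y=\{x:(x,y)\in K_G\}$.

\begin{lemma}
\label{lem:slices}
For every $m\geq0$,
\[
S_{-m}=K+m(\e_i+\e_j)\qquad\text{and}\qquad S_m=K+[-m,m]\,u.
\]
\end{lemma}

\begin{proof}
By definition, $K_G$ consists of the points
\[
(k,0)+a\,(\e_i+\e_j,-1)+b\,(u,1)+c\,(-u,1)\qquad\text{with } k\in K \text{ and } a,b,c\geq0.
\]
We have $(\e_i+\e_j,-1)+(u,1)=(2\e_i,0)$ and $2\e_i\in K$.
So we can subtract $\min(a,b)$ from both $a$ and $b$, and absorb the difference into $k$.
Using $2\e_j\in K$, we can then do the same with $a$ and $c$.
Thus we may assume that $a=0$ or $b=c=0$.
The last coordinate, $b+c-a$, now equals $-m$ exactly when $a=m$ and $b=c=0$.
It equals $m$ exactly when $a=0$ and $b+c=m$, and in that case $b-c$ ranges over $[-m,m]$.
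\end{proof}

\begin{lemma}
\label{lem:thickening}
If $f$ is not a loop and $m\geq0$ is an integer, then
\[
L\bigl(K+[-m,m]\,u\bigr)=L(K)+2m\,L(K_{G/f}).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the linear map that replaces the coordinates $x_i$ and $x_j$ by their sum, regarded as the coordinate of the merged vertex of $G/f$.
It has kernel $\RR u$, preserves heights, and maps the integer lattice onto the integer lattice.
It also maps the generators of $K$ onto those of $K_{G/f}$, so $\pi(K)=K_{G/f}$.

We compare $K$ with $K+[-m,m]u$ on each line $\pi^{-1}(q)$, where $q$ is a lattice point.
If $q\notin K_{G/f}$, the line misses both sets.
Suppose that $q\in K_{G/f}$, and choose a lattice point $p$ with $\pi(p)=q$.
The line consists of the points $p+su$.
They all have height $\hgt(q)$, and they are lattice points exactly when $s\in\ZZ$.
The line meets $K$, and the points of $K$ at this height form a polytope.
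Therefore
\[
\{s\in\RR: p+su\in K\}=[\alpha,\beta]
\]
for some real numbers $\alpha\leq\beta$.
The corresponding interval for $K+[-m,m]u$ is $[\alpha-m,\beta+m]$.
Each of $[\alpha-m,\alpha)$ and $(\beta,\beta+m]$ contains exactly $m$ integers, so the line gains exactly $2m$ lattice points, all of height $\hgt(q)$.
Summing over $q$ proves the claim.
\end{proof}

\begin{remark}
The proof does not require $\alpha$ and $\beta$ to be integers, or even that $[\alpha,\beta]$ contain an integer.
This is why we need no information on the facets of $\C_G$ and no unimodularity.
\end{remark}

\section{The \texorpdfstring{$h^\ast$}{h*}-polynomial for an arbitrary graph}
\label{sec:general}

We now add up the slices.
The resulting formula is then used to treat sums of graphs, bounds on the coefficients, and the degree.

\subsection{Deletion, contraction and sums of graphs}

\begin{theorem}
\label{thm:recurrence}
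For every edge $f$ of $G$,
\[
h^\ast(\C_G;z)=
\begin{cases}
(1+z)\,h^\ast(\C_{G\setminus f};z) & \text{if $f$ is a loop},\\[2pt]
(1+z)\,h^\ast(\C_{G\setminus f};z)+2z\,h^\ast(\C_{G/f};z) & \text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Sorting the lattice points of $K_G$ by their $f$-coordinate gives $L(K_G)=\sum_{y\in\ZZ}z^yL(S_y)$.
Suppose that $f$ is not a loop.
By Lemmas~\ref{lem:slices} and~\ref{lem:thickening},
\begin{align*}
L(K_G)&=\sum_{m\geq1}z^{-m}\cdot z^{2m}L(K)+\sum_{m\geq0}z^m\bigl(L(K)+2m\,L(K_{G/f})\bigr)\\
&=\frac{1+z}{1-z}\,L(K_{G\setminus f})+\frac{2z}{(1-z)^2}\,L(K_{G/f}).
\end{align*}
If $f$ is a loop, then $u=0$, so $S_m=K$ for $m\geq 0$ and the same computation holds without the term $L(K_{G/f})$.
Deletion lowers $|V|+|E|$ by one and contraction lowers it by two.
The claim thus follows from \eqref{eq:hstar} on multiplying by $(1-z)^{|V|+|E|}$.
\end{proof}

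A set $F\subseteq E$ is \emph{acyclic} if it contains no cycle, where loops and pairs of parallel edges count as cycles.
The \emph{weight} of an arbitrary set $F\subseteq E$ is $(2z)^{|F|}(1+z)^{|E|-|F|}$.
That is, each edge in $F$ contributes a factor $2z$ and each other edge a factor $1+z$.

\begin{theorem}
\label{thm:forest}
For every graph $G$, the polynomial $h^\ast(\C_G;z)$ is the total weight of the acyclic subsets of $E$.
In other words, \eqref{eq:forest} holds.
\end{theorem}

\begin{proof}
We use induction on $|E|$.
If $E=\emptyset$, then $K_G=\RR^V_{\geq0}$ and $L(K_G)=(1-z)^{-|V|}$, so both sides of \eqref{eq:forest} equal $1$.
Otherwise, pick $f\in E$.
The acyclic sets of $G$ that avoid $f$ are the acyclic sets of $G\setminus f$.
If $f$ is a loop, there are no others.
If it is not, the others are the sets $F\cup\{f\}$ with $F$ acyclic in $G/f$.
Hence the right-hand side of \eqref{eq:forest} satisfies the recurrence of Theorem~\ref{thm:recurrence}.
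\end{proof}

Setting $z=1$ shows that $\Vol(\C_G)$ is $2^{|E|}$ times the number of acyclic sets, as found in \cite{BFS}.
Recall that a \emph{$1$-sum} of two disjoint graphs is formed by identifying a vertex of one with a vertex of the other.

\begin{corollary}[{\cite[Section~3.1]{BGJLS}}]
\label{cor:sums}
If $G$ is the disjoint union or a $1$-sum of $G_1$ and $G_2$, then
\[
h^\ast(\C_G;z)=h^\ast(\C_{G_1};z)\,h^\ast(\C_{G_2};z).
\]
\end{corollary}

\begin{proof}
Every cycle of $G$ lies in $G_1$ or in $G_2$.
So the acyclic sets of $G$ are the unions of an acyclic set of $G_1$ with an acyclic set of $G_2$, and their weights multiply.
\end{proof}

\subsection{Coefficientwise bounds}

We write $\preccurlyeq$ for the coefficientwise order on polynomials.
The lower bound below is from \cite[Section~3.2]{BGJLS}.
The upper bound was conjectured there and first proved in \cite{BFS}.

\begin{corollary}
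\label{cor:bounds}
If $G$ has $k$ connected components, then
\[
(1+3z)^{|V|-k}(1+z)^{|E|-|V|+k}\;\preccurlyeq\;h^\ast(\C_G;z)\;\preccurlyeq\;(1+3z)^{|E|}.
\]
The lower bound is attained if and only if $G$ is a forest with loops attached, and the upper bound if and only if $G$ is a forest.
\end{corollary}

\begin{proof}
Let $T$ be a maximal acyclic set, so that $|T|=|V|-k$.
Since $2z+(1+z)=1+3z$, the lower bound is the total weight of all subsets of $T$, and the upper bound is the total weight of all subsets of $E$.
Every weight is a nonzero polynomial with nonnegative coefficients, so both inequalities follow from Theorem~\ref{thm:forest}.
The first is an equality if and only if every acyclic set lies in $T$, that is, every edge outside $T$ is a loop.
The second is an equality if and only if $E$ is acyclic.
\end{proof}

\subsection{Degree and palindromicity}

Two standard facts translate properties of $h^\ast(P;z)$ into properties of a $d$-dimensional lattice polytope $P$.
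First, the least positive integer $t$ for which $tP$ has a lattice point in its relative interior is $\codeg(P)=d+1-\deg h^\ast(P;z)$ \cite[Chapter~4]{BR}.
Second, $P$ is \emph{Gorenstein}, meaning that the semigroup ring of the lattice points in the cone over $P$ is Gorenstein, if and only if $h^\ast(P;z)$ is palindromic \cite{Stanley}.

\begin{corollary}[{\cite[Section~3.3]{BGJLS}}]
\label{cor:degree}
Every graph $G$ satisfies $\deg h^\ast(\C_G;z)=|E|$ and $\codeg(\C_G)=|V|$.
The polytope $\C_G$ is Gorenstein if and only if all edges of $G$ are loops.
\end{corollary}

\begin{proof}
The weight of $F$ has degree $|E|$ and leading coefficient $2^{|F|}$.
This gives the degree, and hence the codegree.
If all edges are loops, only $\emptyset$ is acyclic, and $h^\ast(\C_G;z)=(1+z)^{|E|}$ is palindromic.
If some edge $f$ is not a loop, then $\emptyset$ and $\{f\}$ are both acyclic.
The leading coefficient of $h^\ast(\C_G;z)$ is then at least $3$, whereas its constant term is $1$.
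\end{proof}

\section{Explicit formulas for multicycles and multitrees}
\label{sec:examples}

It remains to deduce the main formulas of \cite[Section~4]{BGJLS}.
A \emph{multi-edge} is the set of all edges joining two given distinct vertices, and its \emph{multiplicity} is its size.
An acyclic set uses at most one edge of each multi-edge.
On a multi-edge of multiplicity $a$, using no edge has weight $(1+z)^a$, and the $a$ ways of using one edge have total weight $2az(1+z)^{a-1}$.

\subsection{Multicycles}

For $n\geq3$ and positive integers $\mathbf a=(a_1,\ldots,a_n)$, the \emph{multicycle} $C_{\mathbf a}$ is obtained from the $n$-cycle by replacing its $i$-th edge with a multi-edge of multiplicity $a_i$.

\begin{theorem}
\label{thm:multicycle}
The multicycle $C_{\mathbf a}$ satisfies
\[
h^\ast(\C_{C_{\mathbf a}};z)=\prod_{i=1}^n\bigl((1+z)^{a_i}+2a_iz(1+z)^{a_i-1}\bigr)-\prod_{i=1}^n2a_iz(1+z)^{a_i-1}.
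\]
In particular, $\Vol(\C_{C_{\mathbf a}})=\prod_{i=1}^n(1+a_i)2^{a_i}-\prod_{i=1}^na_i2^{a_i}$.
\end{theorem}

\begin{proof}
The first product is the total weight of the sets that use at most one edge of each multi-edge.
Such a set is acyclic unless it uses one edge of every multi-edge, and these exceptions have the second product as their total weight.
Now apply Theorem~\ref{thm:forest}.
\end{proof}

\subsection{Multitrees}

A \emph{multitree} of type $\mathbf a=(a_1,\ldots,a_n)$ is obtained in the same way from a tree with $n\geq1$ edges.

\begin{theorem}
\label{thm:multitree}
Every multitree $T$ of type $\mathbf a$ satisfies
\[
h^\ast(\C_T;z)=\prod_{i=1}^n\bigl((1+z)^{a_i}+2a_iz(1+z)^{a_i-1}\bigr).
\]
The same holds when the underlying tree is replaced by a forest.
\end{theorem}

\begin{proof}
Here a set is acyclic if and only if it uses at most one edge of each multi-edge.
The product is the total weight of these sets, so Theorem~\ref{thm:forest} applies.
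\end{proof}

\subsection{Theta graphs}

We close with a formula that was conjectured in \cite[Section~4.3]{BGJLS} and first proved in \cite{BFS}.

\begin{example}
Let $G$ consist of three internally disjoint paths of lengths $k,\ell,m\geq 1$ with the same two endpoints.
A set of edges is acyclic unless it contains two of the paths.
The supersets of a fixed set $A\subseteq E$ have total weight $(2z)^{|A|}(1+3z)^{|E|-|A|}$.
We subtract this quantity for each of the three pairs of paths.
This removes every set that is not acyclic once, except for $E$, which is removed three times.
Hence
\begin{align*}
h^\ast(\C_G;z)={}&(1+3z)^{k+\ell+m}-(2z)^{k+\ell}(1+3z)^m-(2z)^{k+m}(1+3z)^\ell\\
&-(2z)^{\ell+m}(1+3z)^k+2\,(2z)^{k+\ell+m}.
\end{align*}
\end{example}

\end{document}
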